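\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cv}{\mathrm{cv}_7}
\newcommand{\CV}{\mathrm{CV}_7}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title{Positive words and limit sets of unfolding paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
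We give an elementary proof of the theorem of Bestvina, Gupta and Tao that an unfolding path in Outer space can accumulate on the whole 1-simplex of length measures of a non-geometric arational tree with exactly two ergodic dual currents. The proof rests on two lemmas about cancellation in words. It applies to their examples and removes two of the three conditions on the parameters.
\end{abstract}

\section{Introduction}

A Teichm\"uller geodesic ray need not converge in Thurston's compactification. Lenzhen \cite{Len} found the first examples. Leininger, Lenzhen and Rafi \cite{LLR} then showed that a ray can accumulate on the entire simplex of measures of a minimal filling lamination.

In Culler--Vogtmann's Outer space \cite{CV}, folding paths take the place of Teichm\"uller geodesics, and arational trees take the place of minimal filling laminations. Such a tree has two simplices attached to it, one of length measures and one of dual currents. Arational trees that are not dual to surface laminations and have several length measures were constructed by Martin \cite{Mar}, and non-geometric ones by Mann and Reynolds \cite{MR}. A folding path converges when followed forwards. Followed backwards it is called an \emph{unfolding path}, and Bestvina, Gupta and Tao proved that the phenomenon of \cite{LLR} then reappears.

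\begin{thm}[\cite{BGT}]\label{thm:intro}
In the Outer space of rank $7$ there is an unfolding path whose limit set is the simplex of all projective length measures on a non-geometric arational tree $T$. This simplex and the simplex of projective currents dual to $T$ both have dimension one. Thus the path has no limit, and $T$ is neither uniquely ergometric nor uniquely ergodic.
\end{thm}

Their examples come from explicit positive automorphisms that depend on an increasing sequence of integers with
\[
r_i\equiv 0 \pmod 3,\qquad r_i\equiv i\pmod 7,\qquad r_{i+1}-r_i\ge i .
\]
They prove arationality by using subfactor projections to find a quasi-geodesic in the free factor complex. The congruence modulo $7$ comes from a computer calculation in that argument, and software is used again to rule out periodic Nielsen paths. Dual currents are identified using \cite{NPR} and the structure theorem of \cite{CHR}. Bestvina, Field and Kwak \cite{BFK} have since constructed arational trees with larger simplices. They obtain arationality by steering a sequence away from the free factors, one factor at a time.

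In this paper we keep the automorphisms of \cite{BGT} and give a direct proof that needs only the first of the three conditions. For instance, $r_i=3i$ is allowed. The full statement is the Main Theorem in Section~\ref{sec:conclusion}.

The automorphisms define a sequence of bases of the free group, each positive in the previous one. Call a positive letter followed by a negative letter a \emph{sink}. Our main observation is that no cancellation ever occurs across a sink, either in a later basis or in a later graph of the unfolding path. This has two consequences. First, each leaf of the dual lamination of $T$ has at most one sink, which gives arationality and identifies the dual currents. Second, far along the unfolding path the length of a given conjugacy class is a fixed linear function of seven numbers, which gives the limit set.

Several ideas come from earlier work. The pairing of a folding sequence with an unfolding sequence, and the separation into even and odd terms, are from \cite{BGT}. Deducing non-geometricity from the disappearance of illegal turns goes back to \cite[Proposition 3.6]{BF}. The lifting argument for arationality is modeled on \cite[Proposition 2.4]{BFH}, and the bound on sinks is analogous to the description of dual laminations in \cite{KL}. The correspondence between measures and nested cones is known in general \cite{NPR,BHL}, and we prove the cases we need. The matrix estimate is in the tradition of Keane \cite{Keane}.

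\subsubsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:background} fixes terminology and states the two facts about trees that we quote.
\item Section~\ref{sec:setup} describes the sequences and analyzes their transition matrices.
\item Section~\ref{sec:cancel} proves the two cancellation lemmas.
\item Section~\ref{sec:tree} shows that the limiting tree is non-geometric and arational.
\item Section~\ref{sec:measures} computes its length measures and dual currents.
\item Section~\ref{sec:limit} finds the limit set, and Section~\ref{sec:conclusion} assembles the theorem.
\end{itemize}

\section{Background}\label{sec:background}

Let $\F$ be the free group with basis $X=\{a,b,c,d,e,f,g\}$, and write $\bar w=w^{-1}$.

\subsection{Words, laminations and currents}

The elements of a basis are its \emph{positive} letters, and their inverses are its \emph{negative} letters. A word is positive if all its letters are. A \emph{sink} in a reduced word is a subword $x\bar y$ with $x$ and $y$ positive letters.

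A \emph{line} is an unordered pair of distinct points of $\partial\F$. In each basis it is spelled by a bi-infinite reduced word, up to shift and inversion. A \emph{current} $\mu$ is an invariant Radon measure on the space of lines. Given a basis, this is the same as a finite measure on bi-infinite reduced words that is invariant under shift and inversion. It is determined by its \emph{weights}: $\mu(u)$ is the measure of the set of lines that cross a fixed segment labeled $u$ in the Cayley tree. The currents with prescribed weights on the letters form a compact set. The counting current of $w\in\F$ is denoted $\eta_w$. See \cite{Kap} for details.

\subsection{Outer space and trees}

Let $\cv$ be the space of marked metric graphs of rank $7$, and $\CV$ its projectivization. Translation lengths $\norm{w}_T$ embed $\CV$ in a projective space. Its closure there is compact and metrizable, and consists of minimal actions on $\R$-trees.

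Let $T$ be a tree in the boundary. A line is a \emph{leaf} of the dual lamination $L(T)$ if each finite subword of its spelling occurs in the axes of nontrivial elements with arbitrarily small translation length in $T$ \cite{CHL}. This condition does not depend on the basis. We write $\C(T)$ for the cone of currents supported in $L(T)$.

A \emph{length measure} on $T$ is an invariant family of finite Borel measures on its compact arcs, compatible with restriction \cite{Gui}. These form a cone $\D(T)$. The tree is \emph{uniquely ergodic} if $\PP\C(T)$ is a point, and \emph{uniquely ergometric} if $\PP\D(T)$ is a point. It is \emph{arational} if every nontrivial proper free factor acts freely and simplicially on its minimal subtree. We use two standard facts.

\begin{itemize}
\item[(A)] \cite[Section 2.2]{BR} If a finitely generated subgroup $H\ne1$ does not act freely and simplicially on its minimal subtree, then some leaf of $L(T)$ has both endpoints in $\partial H$.
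\item[(B)] \cite{LP} Let $S_0\to S_1\to\cdots$ be equivariant surjective morphisms of minimal $\F$-trees, with compatible surjective morphisms $h_j\colon S_j\to T$. Suppose the convergence is \emph{strong}: for each finite subtree of each $S_i$, the map $h_j$ is isometric on its image in $S_j$ for large $j$. If no $h_j$ is an isometry, then $T$ is non-geometric.
\end{itemize}

\section{Main setup}\label{sec:setup}

In this section we recall the construction of \cite{BGT} and show that its two cones of measures have dimension two.

\subsection{The automorphisms}

Let $\theta$ be the automorphism $a\mapsto b$, $b\mapsto c$, $c\mapsto ca$ of $\langle a,b,c\rangle$, and let $\sigma=\theta^{-3}$. Then
\[
\theta^3\colon\ a\mapsto ca,\quad b\mapsto cab,\quad c\mapsto cabc,
\qquad\qquad
\sigma\colon\ a\mapsto \bar cba,\quad b\mapsto \bar ab,\quad c\mapsto \bar bc .
\]
Let $\phi$ be the extension of $\theta$ to $\F$ that fixes $d,e,f,g$. Let $\rho$ send $(a,b,c,d,e,f,g)$ to $(e,f,g,a,b,c,d)$. For the rest of the paper, fix integers $1\le k_1<k_2<\cdots$, and put $r_i=3k_i$, $\phi_i=\rho\phi^{r_i}$ and $\psi_i=\phi_i^{-1}$. Thus
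\begin{align*}
\phi_i\colon\quad &(a,b,c)\mapsto \rho\theta^{r_i}(a,b,c), & (d,e,f,g)&\mapsto(a,b,c,d),\\
\psi_i\colon\quad &(e,f,g)\mapsto \sigma^{k_i}(a,b,c), & (a,b,c,d)&\mapsto(d,e,f,g).
\end{align*}
For $x\in X$, the word $\phi_i(x)$ is positive and ends with $\rho(x)$.

Put $x_0=x$ and $x_i=\phi_1\cdots\phi_i(x)$, and let $X_i$ be the basis $\{x_i:x\in X\}$. For $w\in\F$, let $w[i]$ be the reduced word that spells $w$ in $X_i$, with subscripts dropped. Then $x_i[i-1]=\phi_i(x)$, and $w[i]$ is the reduction of $\psi_i(w[i-1])$. Setting $(a_{-1},b_{-1},c_{-1},a_{-2})=(d,e,f,g)$, we have
\begin{equation}\label{eq:basis}
(d_i,e_i,f_i,g_i)=(a_{i-1},b_{i-1},c_{i-1},a_{i-2})\qquad(i\ge0).
\end{equation}
So for $i\geq1$ the elements $a_i,b_i,c_i$ are obtained from $\theta^{r_i}(a),\theta^{r_i}(b),\theta^{r_i}(c)$ by substituting $b_{i-2},c_{i-2},a_{i-3}$ for $a,b,c$.

A reduced word $xy$ makes the \emph{turn} $\{\bar x,y\}$. Given a partition of the letters and their inverses into \emph{gates}, a turn is \emph{illegal} if it lies in one gate. A reduced word is \emph{legal} if it makes no illegal turn.

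For words in $a,b,c$, take the gates $\{a,\bar c\}$, $\{b,\bar a\}$, $\{c,\bar b\}$, and call the resulting legal words \emph{$\sigma$-legal}. These are the reduced words that avoid $ab$, $bc$, $ca$ and their inverses. For each letter $x$ of either sign, $\sigma(x)$ is $\sigma$-legal and begins with the negative letter in the gate of $x$. Hence $\sigma$ takes $\sigma$-legal words to $\sigma$-legal words without cancellation.

For words in $X$, \emph{legal} refers to the gates
\begin{equation}\label{eq:gates}
\{a,e,\bar g\},\quad \{d,\bar c\},\quad \{g,\bar f\},\quad \{c,\bar b\},\quad \{f,\bar e\},\quad \{\bar a\},\quad \{b,\bar d\}.
\end{equation}
Up to inversion, the illegal words of length two are
\[
ga,\ \bar ae,\qquad bc,\ cd,\ db,\qquad ef,\ fg,\ ge .
\]

\begin{lemma}\label{lem:tt}
Each $\psi_i$ takes legal words to legal words without cancellation. After three such steps, the image of any letter begins with a negative letter.
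\end{lemma}

\begin{proof}
The image of a letter is legal, because $\sigma$-legal words are legal. The map sending $x$ to the first letter of $\psi_i(x)$ is
\[
a\mapsto d\mapsto g\mapsto\bar b,\qquad b\mapsto e\mapsto\bar c,\qquad c\mapsto f\mapsto \bar a,\qquad \bar x\mapsto\overline{\rho^{-1}(x)}\quad(x\in X).
\]
It sends each gate of \eqref{eq:gates} into the next one, cyclically. Both claims follow.
\end{proof}

\subsection{Folding and unfolding sequence}

Let $\tau_i$ be the rose marked by $X_i$. The maps $\psi_i\colon\tau_{i-1}\to\tau_i$ form the \emph{folding sequence}, and the maps $\phi_i\colon\tau_i\to\tau_{i-1}$ form the \emph{unfolding sequence}. In \cite{BGT} the roses of the first are written $\tau_i'$.

Let $M_i(y,x)$ count the letters $y$ in $\phi_i(x)$, and let $M_i'(x,y)$ count the letters $y^{\pm1}$ in $\psi_i(x)$. Then
\[
M_i=\begin{pmatrix}0&I_4\\ K^{k_i}&0\end{pmatrix},\quad
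M_i'=\begin{pmatrix}0&I_4\\ K'^{\,k_i}&0\end{pmatrix},\qquad
K=\begin{pmatrix}1&1&1\\0&1&1\\1&1&2\end{pmatrix},\quad
K'=\begin{pmatrix}1&1&1\\1&1&0\\0&1&1\end{pmatrix}.
\]
Both $K$ and $K'$ have determinant $1$ and a positive square. Put $P_i=M_1\cdots M_i$ and $P_i'=M_1'\cdots M_i'$, with $P_0=P_0'=I$, and define
\[
\C=\bigcap_i P_i\,\R^7_{\ge0},\qquad \D=\bigcap_i P_i'\,\R^7_{\ge0}.
\]
For $\lambda\in\D$, write $\lambda_i=(P_i')^{-1}\lambda$. Then $\lambda_{i-1}=M_i'\lambda_i$, and this identifies $\D$ with the cone of length measures on the folding sequence.

For $i\ge2$, the matrices $M_i$ and $M_i'$ dominate the $0$--$1$ matrix with the same positive entries, which does not depend on $i$. That matrix is primitive, since its graph is strongly connected and contains the cycles $(b,e)$ and $(a,d,g)$. Therefore, for each $i\geq 0$,
\begin{equation}\label{eq:prim}
\text{all entries of } M_{i+1}\cdots M_j \text{ and of } M'_{i+1}\cdots M'_j \text{ tend to $\infty$ as $j\to\infty$.}
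\end{equation}
In particular, if $0\ne\lambda\in\D$, then every $\lambda_i$ is positive and $\lambda_i\to0$.

Now fix a positive length vector $\ell_0$ on $\tau_0$, and pull it back to $\ell_i=P_i^{\top}\ell_0$ on $\tau_i$. An \emph{unfolding path} through these roses is a continuous path $(G_t)_{t\ge0}$ in $\cv$ with $G_i=(\tau_i,\ell_i)$, such that for $i\le t\le i+1$ the map $\phi_{i+1}$ factors as
\[
\tau_{i+1}\to G_t\to\tau_i .
\]
The two maps are required to respect the markings and, after subdivision, to be isometric on edges. Such paths exist: factor each $\phi_i$ into Stallings folds \cite{St} and perform the folds continuously. We fix an arbitrary one.

\subsection{Asymptotics of transition matrices}

Write $|v|$ for the $\ell^1$-norm of a vector, and $\hat v=v/|v|$.

\begin{prop}\label{prop:cones}
There are distinct unit vectors $z_0,z_1$ such that the following hold as $i\to\infty$.
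\begin{enumerate}
\item In norm, each of the last four columns of $P_i$ is negligible compared with each of the first three.
\item After normalization, the first three columns converge to $z_0$ along even $i$, and to $z_1$ along odd $i$.
\item The cone $\C$ is spanned by $z_0$ and $z_1$.
\end{enumerate}
The same holds for $P_i'$ and $\D$, with vectors $z_0',z_1'$.
\end{prop}

\begin{proof}
The two cases have the same proof. As in \eqref{eq:basis}, the columns of $P_i$ can be written $\ba_i,\bb_i,\bc_i,\ba_{i-1},\bb_{i-1},\bc_{i-1},\ba_{i-2}$, where
\begin{equation}\label{eq:rec}
(\ba_i,\bb_i,\bc_i)=(\bb_{i-2},\bc_{i-2},\ba_{i-3})\,K^{k_i}.
\end{equation}
By Perron--Frobenius, $\kappa^{-k}K^k\to\xi\zeta$ for some $\kappa>1$, positive column $\xi$ and positive row $\zeta$. Put
\[
N_i=\kappa^{k_i}\bigl(\xi_1|\bb_{i-2}|+\xi_2|\bc_{i-2}|+\xi_3|\ba_{i-3}|\bigr).
\]
Then $(|\ba_i|,|\bb_i|,|\bc_i|)\sim N_i\zeta$. Hence $N_i\sim\kappa^{k_i}(\alpha N_{i-2}+\beta N_{i-3})$ for some constants $\alpha,\beta>0$.

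Let $s_i=N_{i-1}/N_i$, and fix $\delta\in(\kappa^{-1},1)$. Since $k_i>k_{i-1}$, for large $i$ we have
\[
s_i\le\delta\,\frac{\alpha N_{i-3}+\beta N_{i-4}}{\alpha N_{i-2}}=\delta s_{i-2}+O(\kappa^{-k_{i-2}}).
\]
Summing gives $\sum s_i<\infty$. This proves (1).

Let $\Delta_i$ be the triangle spanned by $\hat\ba_i,\hat\bb_i,\hat\bc_i$. By \eqref{eq:rec}, each of its vertices is a convex combination of $\hat\bb_{i-2},\hat\bc_{i-2},\hat\ba_{i-3}$. The three vertices have the same coefficients up to factors $1+o(1)$, so $\operatorname{diam}\Delta_i\to0$. The coefficient of $\hat\ba_{i-3}$ is at most some $\epsilon_i=O(s_{i-2})$, so $\Delta_i$ lies within $2\epsilon_i$ of $\Delta_{i-2}$. As $\sum\epsilon_i<\infty$, the even triangles converge to a point $z_0$ and the odd triangles to a point $z_1$. This proves (2).

The nested simplices spanned by the normalized columns of $P_i$ therefore converge to $[z_0,z_1]$, which proves (3).

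It remains to show that $z_0\ne z_1$. Choose $i$ with $\sum_{j>i}\epsilon_j<\frac12$. The columns of $P_i$ form a basis. So there is a linear function $\chi$ equal to $0$ on its normalized columns with even subscript, and to $1$ on those with odd subscript. All later normalized columns satisfy $0\le\chi\le1$. Hence for $j>i$, each value of $\chi$ on $\Delta_j$ is within $\epsilon_j$ of a value on $\Delta_{j-2}$. It follows that $\chi(z_0)<\frac12<\chi(z_1)$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

In this section we show that illegal turns always disappear and that sinks never do.

\subsection{Illegal turns}

\begin{lemma}\label{lem:legal}
For every $w\in\F$, the word $w[i]$ is legal for all large $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tt}, a legal word stays legal. The reduced product of two legal words has at most one illegal turn. So by induction on word length, it suffices to show that a word $W$ with exactly one illegal turn becomes legal. We may start with $i\ge2$, so that $k_i\ge2$, and we may invert $W$ at any step.

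Call a maximal subword of $W$ in $e,f,g$ a \emph{syllable}. The map $\psi_i$ renames a syllable as a word in $a,b,c$ and applies $\sigma^{k_i}$ to it. It sends the remaining letters to letters among $d,e,f,g$ and their inverses. So cancellation takes place only within images of syllables. If the illegal turn is not inside a syllable, there is no cancellation, and the turn moves as follows, up to inversion:
\[
ga,\ \bar ae\ \mapsto\ cd,\qquad bc\mapsto ef,\qquad cd\mapsto fg,\qquad db\mapsto ge .
\]
We may thus assume that it is inside a syllable. After renaming, it is $ab$, $bc$ or $ca$.

Suppose first that it is not a $ca$ at the start of the syllable. Then it lies in one of the following six words, shown with their reduced images under $\sigma$:
\[
\begin{array}{lll}
ab\mapsto\bar cbb,\qquad & aca\mapsto\bar cbaa,\qquad & cca\mapsto\bar bca,\\
bc\mapsto\bar ac, & \bar bca\mapsto\bar baa, & \bar aca\mapsto\bar a\bar bca.
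\end{array}
\]
In every case the first and last letters of the unreduced image survive, so the adjacent legal turns stay legal. The images in the first two columns are $\sigma$-legal. Those in the last column have their only illegal turn inside $\bar bca$, which is in the second column. So $\sigma^2$ makes the syllable $\sigma$-legal without cancelling the first or last letter of its image. Hence the reduction of $\psi_i(W)$ is legal. In particular, the turn $fg$ always disappears in one step.

Suppose now that the renamed syllable starts with $ca$. Since $\sigma(ca)=a$ and $k_i\ge2$, its reduced image under $\sigma^{k_i}$ is $\sigma$-legal and begins with $\bar c$. The last letter of the image survives. So the only turn that can be illegal is the one just before this $\bar c$, and by \eqref{eq:gates} it would be $\bar d\bar c$. This is the inverse of $cd$, so it becomes $fg$ and then disappears.
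\end{proof}

\subsection{Sinks}

Let $j=\lfloor t\rfloor$, and subdivide $G_t$ at the preimages of the vertex of $\tau_j$. Orient its edges by pulling back the orientation of $\tau_j$. Let $*\in G_t$ be the image of the vertex of $\tau_{j+1}$.

The petals of $\tau_{j+1}$ map to positive loops that cover $G_t$, so every vertex has an incoming edge. These seven loops end in distinct edges, because their images in $\tau_j$ end in distinct letters. On the other hand,
\[
\sum_{v}\bigl(\operatorname{indegree}(v)-1\bigr)=\#\text{edges}-\#\text{vertices}=6 .
\]
So $*$ has exactly seven incoming edges, and every other vertex has exactly one.

For $i\le t$, the map $G_t\to\tau_i$ preserves orientation. It sends the incoming edges at $*$ to the ends of the seven different petals, and we label these edges by the corresponding letters. By the \emph{loop of $w$} we mean the reduced loop at $*$ that represents $w\in\F$.

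\begin{lemma}\label{lem:sink}
Let $t\ge i$. If $w[i]$ ends with a positive letter $x$, then the loop of $w$ in $G_t$ ends with the incoming edge labeled $x$.
\end{lemma}

\begin{proof}
Cut the loop wherever it passes from a positive edge to a negative edge. This happens only at $*$, so the pieces are loops at $*$. Each piece is a negative path followed by a positive path. Its image in $\tau_i$ therefore reduces to a \emph{block} $\bar p_mq_m$, $1\le m\le n$, where $p_m$ and $q_m$ are positive words, possibly empty. The blocks have three properties.
\begin{enumerate}
\item[(i)] No product of one or more consecutive blocks is trivial in $\F$, because $G_t\to\tau_i$ is a homotopy equivalence.
\item[(ii)] If $q_m$ and $p_{m+1}$ are both nonempty, they end with different letters, because the loop is reduced.
\item[(iii)] If $q_n$ is nonempty, the loop ends with the incoming edge labeled by the last letter of $q_n$.
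\end{enumerate}
Whenever $q_m$ and $p_{m+1}$ are both empty, replace the two blocks by the reduction of $\bar p_mq_{m+1}$. This is a block $\bar pq$ in which $p$ and $q$ are terminal segments of $p_m$ and $q_{m+1}$, so (i)--(iii) persist. When no such move remains, (i) and (ii) show that the concatenation of the blocks is reduced. It is then equal to $w[i]$, and (iii) finishes the proof.
\end{proof}

Applying the lemma to $u$ and to $\bar v$ gives the following.

\begin{cor}\label{cor:sink}
Suppose the last letter of $u[i]$ and the first letter of $v[i]$ form a sink. Then for every $t\ge i$, there is no cancellation between the loops of $u$ and $v$ in $G_t$. In particular, $u[j]\,v[j]$ is reduced for every $j\ge i$.
\end{cor}

\section{Limiting tree of folding sequence}\label{sec:tree}

In this section we construct the limiting tree and prove that it is non-geometric and arational.

\subsection{Non-geometric tree}

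Fix $0\ne\lambda\in\D$. Let $S_i$ be the Cayley tree of $X_i$ with edge lengths $\lambda_i$. The map $\psi_{i+1}$ lifts to a surjection $S_i\to S_{i+1}$ that is the identity on the vertex set $\F$ and is isometric on legal paths. The metrics of the $S_i$, pulled back to $S_0$, decrease to a $0$-hyperbolic pseudometric. Its metric quotient is an $\R$-tree $T=T_\lambda$. It comes with equivariant $1$-Lipschitz surjections $h_i\colon S_i\to T$ that are isometric on legal paths.

\begin{prop}\label{prop:tree}
The trees $S_i$ converge strongly to $T$. The tree $T$ lies in $\partial\cv$, and it is free and non-geometric.
\end{prop}

\begin{proof}
Let $V\subset\F$ be finite. By Lemma~\ref{lem:legal}, for large $j$ all segments of $S_j$ between points of $V$ are legal. So $h_j$ is isometric on the convex hull of $V$. If $V$ is the vertex set of a finite subtree of $S_i$, this hull is the image of that subtree. This proves strong convergence.

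Let $w\ne1$. For large $i$ the word $w^2[i]$ is legal, and hence so is the axis of $w$ in $S_i$. Thus
\begin{equation}\label{eq:length}
\norm{w}_T=\norm{w}_{S_i}>0\qquad\text{for all large } i .
\end{equation}
So the action is free, and the length functions converge.

Every word $xx$ is legal, so every edge of $S_i$ lies on a legal axis. Hence $T$ is minimal, and $\norm{x_i}_T=\lambda_i(x)\to0$. It follows that $T\in\partial\cv$ and that no $h_i$ is an isometry. By (B), $T$ is non-geometric.
\end{proof}

\subsection{Arational tree}

\begin{lemma}\label{lem:leaf}
For each $i$, the spelling in $X_i$ of a leaf of $L(T)$ has at most one sink. In particular, its letters change sign only finitely many times.
\end{lemma}

\begin{proof}
Otherwise the spelling contains a subword $xu\bar y$, where $u$ is the word between two consecutive sinks. Let $w$ be any element whose axis contains this subword. Cut the cyclic word of $w$ in $X_i$ at all its sinks. One of the pieces is $u$, which we regard as an element of $\F$. By Corollary~\ref{cor:sink}, the pieces do not cancel each other in any later basis. So $\norm{w}_{S_j}\ge\norm{u}_{S_j}$ for all $j\ge i$, and therefore $\norm{w}_T\ge\norm{u}_T>0$. This lower bound is independent of $w$, contrary to the definition of a leaf.
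\end{proof}

\begin{prop}\label{prop:arational}
The tree $T$ is arational.
\end{prop}

\begin{proof}
By (A), it is enough to show that a free factor $H$ whose boundary contains both ends of a leaf $l$ is all of $\F$. Let $\Gamma\to\tau_0$ be the immersed core graph of $H$. The spelling of $l$ in $X_0$ can be read along a path in $\Gamma$.

We first show that every word $x_i[0]$ can be read in $\Gamma$. By \eqref{eq:prim}, there is $j>i$ such that every word $y_j[i]$, $y\in X$, contains every letter. By Lemma~\ref{lem:leaf}, the spelling of $l$ in $X_j$ contains a positive half-line, for a suitable orientation. Rewriting this half-line in $X_0$ involves no cancellation. The result contains $x_i[0]$ infinitely often, and it agrees with a half-line of the spelling of $l$ in $X_0$ outside a finite segment. This proves the claim.

Next, a sufficiently long reduced word can be read along at most one path in $\Gamma$. Indeed, two different paths with the same label are at different vertices at every step. If they are long, some pair of vertices repeats. Then a nontrivial word labels loops at two different vertices, which is impossible since free factors are malnormal. So for large $i$, each of $a_i,b_i,c_i$ labels exactly one path in $\Gamma$.

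Take $i$ large, and let $u,v,w$ be the paths labeled $b_{i-2},c_{i-2},a_{i-3}$. The word $\theta^{r_i}(c)$ begins with $\theta^5(c)=cabccacab$. So the path labeled $c_i$ contains the concatenations
\[
wu,\quad uv,\quad vw,\quad ww,\quad uw .
\]
These force all endpoints of $u,v,w$ to be a single vertex $o_i$. Since $a_i,b_i,c_i$ are products of $b_{i-2},c_{i-2},a_{i-3}$, their paths are loops at $o_i$ too.

Now $b_i$ labels a loop at $o_{i+2}$, and $a_i$ labels a loop at $o_{i+3}$. By uniqueness, $o_{i+2}=o_i=o_{i+3}$, so the sequence $o_i$ is eventually constant. By \eqref{eq:basis}, for large $i$ all elements of the basis $X_i$ label loops at one vertex. Hence $H=\F$.
\end{proof}

\section{Non-uniquely ergometric and ergodic tree}\label{sec:measures}

In this section we identify $\D(T)$ with $\D$, and $\C(T)$ with $\C$.

\subsection{Length measures}

\begin{prop}\label{prop:D}
There is a linear isomorphism $\D(T)\to\D$. Remetrizing $T$ by the measure that corresponds to $\lambda'\ne0$ gives the tree $T_{\lambda'}$.
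\end{prop}

\begin{proof}
Call the $h_i$-image of an edge of $S_i$ labeled $y$ an \emph{$i$-arc of type $y$}. Every arc of $T$ is covered by finitely many $0$-arcs. A $0$-arc of type $x$ is tiled by $i$-arcs, of which $P_i'(x,y)$ have type $y$. These numbers tend to infinity, while the lengths of the tiles tend to zero.

Every point lies in an $i$-arc for each $i$, so every orbit meets a given $0$-arc in an infinite set. Hence a length measure $m$ has no atoms. If $m_i(y)$ is the mass of an $i$-arc of type $y$, it follows that $m_0=P_i'm_i$, so $m_0\in\D$. The linear map $m\mapsto m_0$ is injective, since $m_0$ determines the masses of all tiles.

Conversely, let $0\ne\lambda'\in\D$. View $\F$ as a subset of both $T$ and $T_{\lambda'}$ by means of the maps $h_0$. By strong convergence, the convex hull of a finite subset of $\F$ in either tree is a copy of its hull in $S_j$ for large $j$. The combinatorics of this hull does not depend on the metric. So betweenness among points of $\F$ is the same in the two trees, and all branch points of such hulls belong to $\F$.

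Moreover, each tree is the convex hull of $\F$, and the tilings show that $\F$ is dense in every nondegenerate arc. The identity of $\F$ therefore extends to an equivariant bijection $T\to T_{\lambda'}$ that maps arcs homeomorphically to arcs. Pulling back Lebesgue measure gives a length measure $m$ with $m_0=\lambda'$.
\end{proof}

\subsection{Currents}

Let $\Lambda$ be the set of lines that, suitably oriented, are spelled by a positive word in every basis $X_i$.

\begin{lemma}\label{lem:support}
A current is supported in $L(T)$ if and only if it is supported in $\Lambda$.
\end{lemma}

\begin{proof}
Suppose $\mu$ is supported in $L(T)$, and view it as a finite shift-invariant measure on words in $X_i$. By Lemma~\ref{lem:leaf}, almost every word has finitely many sign changes. By Poincar\'e recurrence, almost every word then has none. Having a sign change is an open condition and $i$ is arbitrary, so $\mu$ is supported in $\Lambda$.

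For the converse we show that $\Lambda\subset L(T)$. For each $i$, a line of $\Lambda$ is spelled in $X_0$ by a concatenation of words $x_i[0]$, whose lengths tend to infinity with $i$. So for all large $i$, a given finite subword lies in a positive word $(x_iy_i)[0]$ with $x,y\in X$. Finally, $\norm{x_iy_i}_T\le2|\lambda_i|\to0$.
\end{proof}

\begin{prop}\label{prop:C}
Taking weights on the letters of $X_0$ defines a linear isomorphism $\C(T)\to\C$.
\end{prop}

\begin{proof}
Let $\mu$ be supported in $\Lambda$, and let $\mu_i$ be its vector of weights on the letters of $X_i$. Lines of $\Lambda$ are rewritten from $X_i$ to $X_0$ without cancellation, so $\mu_0=P_i\mu_i$. Thus $\mu_0\in\C$, and $|\mu_i|\to0$ by \eqref{eq:prim}.

An occurrence of a positive word $u$ in the $X_0$-spelling either lies inside one of the words $x_i[0]$, or straddles a junction between two of them. Hence
\[
0\le\mu(u)-\sum_{x\in X}\mu_i(x)\cdot\#\{\text{occurrences of $u$ in }x_i[0]\}\le \operatorname{length}(u)\,|\mu_i|\longrightarrow0 .
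\]
Since $\mu_i=P_i^{-1}\mu_0$, the vector $\mu_0$ determines $\mu$.

Conversely, let $v\in\C$ and $v_j=P_j^{-1}v$. The current $\sum_{x\in X}v_j(x)\,\eta_{x_j}$ has weight vector $v$ on $X_0$. For each $i\le j$, it is supported in the closed set of lines that are positive in $X_i$. Any accumulation point as $j\to\infty$ is therefore supported in $\Lambda$ and has weight vector $v$. Lemma~\ref{lem:support} completes the proof.
\end{proof}

\section{Non-convergence of unfolding path}\label{sec:limit}

In this section we find the limit set of $(G_t)$. By Propositions~\ref{prop:cones} and~\ref{prop:D}, $\PP\D(T)$ consists of the classes $[T_\lambda]$ with $\lambda\in[z_0',z_1']$. These classes are distinct, because $\norm{x}_{T_\lambda}=\lambda(x)$ for $x\in X$. By \eqref{eq:length} they vary continuously with $\lambda$, so they form an arc in $\partial\CV$.

\begin{prop}\label{prop:limit}
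The points $[G_{2j}]$ converge to $[T_{z_0'}]$, and the points $[G_{2j+1}]$ converge to $[T_{z_1'}]$. The limit set of $[G_t]$ as $t\to\infty$ is $\PP\D(T)$.
\end{prop}

\begin{proof}
Let $\omega_i(t)\in\R^7_{>0}$ list the lengths of the loops of $a_i,\dots,g_i$ in $G_t$, and put $\omega(t)=\omega_0(t)$. By Lemma~\ref{lem:tt}, every turn of a legal word in $X_i$ becomes a sink when the word is rewritten in $X_{i+3}$. So by Corollary~\ref{cor:sink}, for $t\ge i+3$ the loops of its letters concatenate in $G_t$ without cancellation. Applying this to the legal words $x_0[i]$ gives
\begin{equation}\label{eq:omega}
\omega(t)=P_i'\,\omega_i(t)\qquad(t\ge i+3).
\end{equation}

Given $w\ne1$, use Lemma~\ref{lem:legal} to choose $i$ such that the cyclic word of $w$ in $X_i$ is legal. Let the vector $n_w$ count its letters, ignoring signs. Then for $t\ge i+3$ and $0\ne\lambda\in\D$,
\begin{equation}\label{eq:linear}
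\norm{w}_{G_t}=n_w\cdot(P_i')^{-1}\omega(t),\qquad\quad \norm{w}_{T_\lambda}=n_w\cdot(P_i')^{-1}\lambda .
\end{equation}
Suppose $\hat\omega(t)\to\lambda$ along a sequence of times tending to infinity. Then $\lambda\in\D$ by \eqref{eq:omega}, and $G_t/|\omega(t)|\to T_\lambda$ along that sequence by \eqref{eq:linear}. Every sequence of times tending to infinity has such a subsequence, so the limit set is contained in $\PP\D(T)$.

At an integer time $j$ we have $\omega(j)=P_j'\ell_j$. This is a combination of the columns of $P_j'$, and the coefficients $\ell_j(x)$ are comparable to the norms of the corresponding columns of $P_j$. By Proposition~\ref{prop:cones}(1), applied to both matrices, the last four terms are negligible compared with the first three. By Proposition~\ref{prop:cones}(2), $\hat\omega(j)$ then converges to $z_0'$ along even $j$ and to $z_1'$ along odd $j$. This proves the first statement.

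The limit set of a continuous ray in a compact metrizable space is connected. Ours lies in the arc $\PP\D(T)$ and contains both endpoints, so it is the whole arc.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We now collect the results.

\begin{main}
Let $(r_i)_{i\ge1}$ be any strictly increasing sequence of positive multiples of $3$. Consider the folding and unfolding sequences defined by the automorphisms $\rho\phi^{r_i}$.
\begin{enumerate}
\item With any nonzero length measure, the folding sequence converges to a free, non-geometric, arational tree $T$.
\item Both $\PP\D(T)$ and $\PP\C(T)$ are $1$-simplices. In particular, $T$ is neither uniquely ergometric nor uniquely ergodic.
\item For every positive length vector $\ell_0$, the even and odd terms of the unfolding sequence $(\tau_i,\ell_i)$ converge projectively to the two ergodic metrics on $T$. Every unfolding path through this sequence has limit set $\PP\D(T)$.
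\end{enumerate}
\end{main}

\begin{proof}
Statement (1) combines Propositions~\ref{prop:tree} and~\ref{prop:arational}. Statement (2) follows from Propositions~\ref{prop:cones}, \ref{prop:D} and~\ref{prop:C}. Statement (3) is Proposition~\ref{prop:limit}.
\end{proof}

Taking $r_i=3i$ proves Theorem~\ref{thm:intro}. Every sequence allowed in the Main Theorem of \cite{BGT} satisfies our hypothesis.

\begin{remark}
In \cite{BGT}, convergence to an arational tree is phrased in terms of the free factor complex. That form of (1) follows from ours. Indeed, if a sequence in Outer space converges to an arational tree, then its projection to the complex converges to the boundary point represented by that tree \cite{BR,Ham}.
\end{remark}

\end{document}
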